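\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{{\rm HF}}
\newcommand{\CF}{{\rm CF}}
\newcommand{\id}{{\rm id}}
\newcommand{\Cont}{{\rm Cont}}
\newcommand{\bCont}{\overline{\rm Cont}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\hat}[1]{\widehat{#1}}

\title{$C^0$ perturbations in contact Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contact Floer homology $\HF_*(h)$ of a Liouville domain is known to be constant along smooth families of admissible contact Hamiltonians. We prove that smoothness is not needed. The homology extends to continuous paths of contact homeomorphisms, and it is invariant under continuous homotopies whose time-one maps have no fixed points. We also prove an invariance theorem that requires no family at all, only $C^0$-closeness of the time-one maps in the filling. As an application, every $C^0$-small contactomorphism of a closed contact manifold has a translated point.
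\end{abstract}

\maketitle

\section{Introduction}

Let $(W,\lambda)$ be a connected Liouville domain with boundary $M$, and put $\alpha=\lambda|_M$ and $\xi=\ker\alpha$. The completion $\hat W$ has the end $M\times[1,\infty)$, on which $\lambda=r\alpha$. We write $R$ for the Reeb vector field and $R_a$ for its flow. Contactomorphisms preserve the co-orientation. A point $x$ is a \emph{translated point} of a contactomorphism $\chi$, with \emph{time-shift} $a$, if
\[ \chi(x)=R_a(x)\quad\text{and}\quad(\chi^*\alpha)_x=\alpha_x. \]
When $a=0$, it is called a \emph{discriminant point}.

A contact Hamiltonian $h:[0,1]\times M\to\R$ is \emph{admissible} if the time-one map of its flow has no discriminant points. Its contact Floer homology $\HF_*(h)$, introduced by Merry and Uljarevi\'c \cite{MU}, is the Floer homology of any Hamiltonian $H$ on $\hat W$ of \emph{slope} $h$, that is, with $H_t(x,r)=r\,h_t(x)$ for large $r$. We take coefficients in $\Z/2$ and orbits in all free homotopy classes. The grading is by $\Z/2$, or by $\Z$ when $2c_1(W)=0$.

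Uljarevi\'c and Zhang \cite[Theorem 1.1]{UZ} proved that $\HF_*(h^0)\cong\HF_*(h^1)$ if $h^0$ and $h^1$ are joined by a smooth family of contact Hamiltonians whose time-one maps have no fixed points. It is now known that avoiding discriminant points is enough, and that the isomorphism is a zig-zag of continuation maps \cite{U,Cant,DUZ}. Smooth families that cross the discriminant are studied in \cite{CKZ}.

\medskip

All these results compare Hamiltonians along smooth families. The absence of fixed points, however, is a purely topological condition. In this paper we show that the invariance is topological as well.

\subsection{Isomorphism under continuous perturbations}

Fix a Riemannian metric on $M$ for which $R$ has length one and is orthogonal to $\xi$. Denote by $d$ both its distance function and the uniform distance between maps. Let $\bCont$ be the closure of the contactomorphism group $\Cont(M)$ in the space of continuous maps $M\to M$. It contains all contact homeomorphisms.

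We say that a contactomorphism has \emph{gap} $\ep>0$ if it has no translated point with time-shift in $[-\ep,\ep]$. Let $\bCont_\ep\subset\bCont$ be the closure of the set of contactomorphisms with gap $\ep$. The main result is the following.

\begin{Th}\label{thm:main}
Let $h^0$ and $h^1$ be admissible contact Hamiltonians on the boundary of a Liouville domain. Let $(s,t)\mapsto\phi^s_t$ be a continuous map $[0,1]^2\to\bCont$ such that $\phi_0^s=\id$, and such that $\phi^0_t$ and $\phi^1_t$ are the flows of $h^0$ and $h^1$. Assume that
\begin{itemize}
\item[(a)] none of the maps $\phi^s_1$ has a fixed point, or, more generally, that
\item[(b)] there is $\ep>0$ such that $\phi_1^s\in\bCont_\ep$ for all $s$.
\end{itemize}
Then $\HF_*(h^0)\cong\HF_*(h^1)$.

More precisely, the isomorphism class of $\HF_*$ extends to all continuous paths in $\bCont$ that start at $\id$ and end in some $\bCont_\ep$. For each $\ep$, the extension is locally constant, in the uniform topology, on the paths that end in $\bCont_\ep$.
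\end{Th}

If $\phi\in\bCont$ moves every point by more than $\ep$, then all nearby contactomorphisms have gap $\ep$. Hence (a) implies (b). By compactness, a smooth family of admissible Hamiltonians also satisfies (b). So the theorem contains the invariance results quoted above for Liouville domains. The number $\ep$ in (b) cannot be allowed to depend on $s$, by Example~\ref{ex:gap}.

For $0<s<1$, the paths $t\mapsto\phi^s_t$ need not have Hamiltonians or conformal factors, and they are not assumed to be limits of contact isotopies. The proof replaces their graphs by smooth Legendrians in the contact product $M\times M\times\R$, which need not be graphs. The key point is that the graph of any contactomorphism attracts, under a contact flow, a neighborhood whose width in $M\times M$ is universal and which contains the whole $\R$-factor (Lemma~\ref{lem:contraction}). This flow is a global version of fibre scaling in Bhupal's Euclidean chart \cite{Bh}. Dimitroglou Rizell and Sullivan \cite{DRS} used fibre scaling to study $C^0$-limits of Legendrians, and sheaf-theoretic invariants of such limits are treated in \cite{AIKL}.

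\subsection{Isomorphism without a family}

One would like to deduce an isomorphism from the closeness of the time-one maps alone. On $M$ this is impossible, since Hamiltonians with equal time-one maps can have different homologies (Example~\ref{ex:loop}). It becomes possible when closeness is measured in the filling.

\begin{Th}\label{thm:nopath}
Let $H$ and $H_k$, $k\geq1$, be Hamiltonians on $\hat W$ with admissible slopes $h$ and $h_k$, and with time-one maps $\Phi$ and $\Phi_k$. Assume that $\Phi_k\to\Phi$ uniformly on compact sets, and that the fixed points of all $\Phi_k$ lie in one compact set. Then, for large $k$, the ungraded vector spaces $\HF_*(h_k)$ and $\HF_*(h)$ are isomorphic.
\end{Th}

No convergence of the Hamiltonians, of their slopes, or of their flows at times $t<1$ is assumed. If the time-one map of $h$ has no fixed points, then uniform convergence on the compactification $\hat W\cup(M\times\{\infty\})$ implies both hypotheses. Thus, in the setting of \cite{UZ}, the dimension of $\HF_*$ is a $C^0$-locally constant function of the time-one map on this compactification. The condition on fixed points cannot be dropped, and the grading need not be preserved (Examples~\ref{ex:loop} and \ref{ex:grading}).

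The closest earlier result is Jannaud's $C^0$-continuity of barcodes for closed exact Lagrangians \cite{J}, which builds on \cite{BHS,KS}. We use the method of those papers. In our case the Lagrangians are non-compact and nothing is known about the perturbation near infinity. We deal with this by closing up the perturbed Lagrangian and by confining the holomorphic strips of bounded area.

\subsection{Translated points of $C^0$-small contactomorphisms}

Sandon \cite{S} found translated points for $C^1$-small contactomorphisms, and for time-one maps of $C^0$-small contact isotopies. Our contracting flow removes the need for an isotopy. No filling is required here.

\begin{Th}\label{thm:translated}
For every closed manifold $M$ with a contact form there is $\delta_*>0$ with the following property. Every contactomorphism $\psi$ with $d(\psi,\id)<\delta_*$ has a translated point whose time-shift $a$ satisfies $|a|\leq d(\psi,\id)$.
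\end{Th}

\begin{Rem}
Invariance along smooth families also holds for weakly$^+$ monotone strong fillings \cite{DUZ}. Our proofs use exactness, and we do not treat such fillings. We also do not treat non-smooth limits $\Phi$ in Theorem~\ref{thm:nopath}.
\end{Rem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:nopath}}\label{sec:proofs}

Both proofs are carried out in Lagrangian Floer theory. They rely on lemmas whose proofs are postponed to Section~\ref{sec:lemmas}.

\subsection{Graphs}\label{sec:graphs}

Consider the Liouville manifold $Y=\hat W\times\hat W$ with the form $\lambda_Y=\lambda_2-\lambda_1$. Let $SM=M\times(0,\infty)$ be the symplectization. The ideal boundary of $Y$ contains, as an open subset, the contact product
\[ \Pi=(SM\times SM)/\R^+=M\times M\times(-1,1). \]
Its coordinates are $(x,y,\tau)$, where $\tau=(r_2-r_1)/(r_1+r_2)$. A contactomorphism $\chi$ lifts to an $r\alpha$-preserving map $S\chi$ of $SM$, whose graph descends to a closed Legendrian $\Lambda_\chi\subset\Pi$. The points of $\Lambda_\chi\cap\Lambda_\id$ are the discriminant points of $\chi$.

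We let $R_a$ act on $\Pi$ through the variable $y$. This is the Reeb flow of the contact form $\alpha_y-(r_1/r_2)\alpha_x$, and $R_a\Lambda_\chi=\Lambda_{R_a\chi}$.

A Lagrangian $L$ is \emph{conical} if it is exact, properly embedded, and tangent to the Liouville field outside a compact set. Its ideal boundary is denoted by $\partial L$. An \emph{isotopy} of conical Lagrangians will mean one generated by a Hamiltonian that is homogeneous of degree one outside a compact set. Every Legendrian isotopy of $\partial L$ extends to such an isotopy. Lagrangians carry gradings, which are transported along isotopies. We use the following facts from \cite[Section 3]{GPS}.

\begin{itemize}
\item[(F1)] Conical Lagrangians with $\partial L\cap\partial K=\varnothing$ have a finite-dimensional Floer cohomology $\HF(L,K)$. For Lagrangians with pairwise disjoint boundaries there are associative products. Isotopies that keep the boundaries pairwise disjoint induce isomorphisms compatible with the products.
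\item[(F2)] An isotopy $L_a$, $a_0\leq a\leq a_1$, that is positive at infinity has a continuation element in $\HF^0(L_{a_1},L_{a_0})$. These elements multiply under concatenation. If $\partial K$ misses every $\partial L_a$, then multiplication by the continuation element is an isomorphism $\HF(L_{a_0},K)\to\HF(L_{a_1},K)$.
\end{itemize}

Let $H$ have slope $h$, and let $\Phi_t$ and $\phi_t$ be the flows of $H$ and $h$. The graphs $\Gamma(\Phi_t)$ form an isotopy of conical Lagrangians that starts at the diagonal $\Delta$, and $\partial\Gamma(\Phi_t)=\Lambda_{\phi_t}$. If $h$ is admissible, then Lemma~\ref{lem:folding} gives
\begin{equation}\label{eq:folding}
\HF_*(h)\cong\HF(\Gamma(\Phi_1),\Delta).
\end{equation}
Depending on conventions, \eqref{eq:folding} involves a dualization and a fixed relabelling of degrees. Neither affects our statements.

\subsection{Proof of Theorem \ref{thm:main}}

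For a contactomorphism $\chi$, put
\[ U_\delta(\chi)=\{(x,y,\tau)\in\Pi \mid d(\chi(x),y)<\delta\}. \]
Lemma~\ref{lem:contraction} provides a number $\delta_0>0$, independent of $\chi$, and a forward contact flow on $U_{\delta_0}(\chi)$. This flow preserves each $U_\delta(\chi)$ with $\delta\leq\delta_0$ and converges uniformly to $\Lambda_\chi$. Moreover,
\begin{equation}\label{eq:reeb}
d(y,R_a y)=|a|\quad\text{for }|a|\leq\delta_0.
\end{equation}
We call $U_\delta(\chi)$ a \emph{tube} of radius $\delta$ if $\delta\leq\delta_0/3$. For an open set $U\subset\Pi$, let $\cS(U)$ be the set of graded conical Lagrangians in $Y$ with boundary in $U$, modulo isotopies whose boundaries stay in $U$.

\begin{Lemma}\label{lem:tubes}
An inclusion of tubes $N\subset N'$ induces a bijection $\cS(N)\to\cS(N')$. If $N=U_\delta(\chi)$, then each class in $\cS(N)$ has representatives with boundary arbitrarily close to $\Lambda_\chi$.
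\end{Lemma}

\begin{proof}
On a given compact set, and for a given finite time, the contracting flow is induced by an isotopy of $Y$. This proves the second assertion. It also shows that
\[ \cS(U_\delta(\chi))\to\cS(U_{\delta'}(\chi)),\qquad\delta\leq\delta'\leq\delta_0, \]
is surjective. To see that this map is injective, take an isotopy in the larger set whose ends lie in the smaller one. The flow moves the whole isotopy into the smaller set, and the two ends stay there during the motion.

Now let $N=U_\delta(\chi)\subset N'=U_{\delta'}(\chi')$ be tubes, and put $m=\delta_0/3$. Since $\Lambda_\chi\subset N'$, we have $d(\chi,\chi')<m$. Hence
\[ N\subset N'\subset U_{2m}(\chi)\subset U_{3m}(\chi'). \]
By the first paragraph, any two consecutive inclusions compose to a bijection on $\cS$. Therefore each of the three inclusions induces a bijection.
\end{proof}

Call a conical Lagrangian $L$ with $\partial L\subset\Pi$ \emph{$\ep$-free} if $R_a(\partial L)\cap\Lambda_\id=\varnothing$ for $|a|\leq\ep$. If $\chi$ has gap $\ep$, then every $L$ with boundary close enough to $\Lambda_\chi$ is $\ep$-free.

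\begin{Lemma}\label{lem:sandwich}
Let $\ep\leq\delta_0/2$, and let $N$ be a tube of radius at most $\ep/2$. If $L$ and $L'$ are $\ep$-free and represent the same class in $\cS(N)$, then $\HF(L,\Delta)\cong\HF(L',\Delta)$ as graded vector spaces.
\end{Lemma}

\begin{proof}
By \eqref{eq:reeb} and the triangle inequality, the sets $R_{-\ep}N$, $N$ and $R_\ep N$ are pairwise disjoint. Choose an isotopy $L_a$, $|a|\leq\ep$, with $L_0=L$ and $\partial L_a=R_a(\partial L)$. It is positive at infinity. By (F2), its continuation element $c\in\HF^0(L_\ep,L_{-\ep})$ is a product of elements of $\HF^0(L_\ep,L)$ and $\HF^0(L,L_{-\ep})$.

Move $L$ to $L'$ with boundary in $N$, keeping $L_{\pm\ep}$ fixed. The three boundaries remain pairwise disjoint. By (F1), $c$ is therefore also a product of elements of $\HF^0(L_\ep,L')$ and $\HF^0(L',L_{-\ep})$. So multiplication by $c$ factors as
\[ \HF^j(L_{-\ep},\Delta)\to\HF^j(L',\Delta)\to\HF^j(L_\ep,\Delta). \]
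Since $L$ is $\ep$-free, this composition is an isomorphism, and both outer groups are isomorphic to $\HF^j(L,\Delta)$. Thus $\dim\HF^j(L,\Delta)\leq\dim\HF^j(L',\Delta)$. Exchanging $L$ and $L'$ gives equality.
\end{proof}

The rest of the proof has three steps.

\medskip
\noindent\textbf{Step 1} (A covering space). For a tube $N=U_\delta(\chi)$, let
\[ O(N)=\{\phi\in\bCont\mid d(\phi,\chi)<\delta\}. \]
This open set consists of the maps $\phi$ for which $N$ contains all points $(x,\phi(x),\tau)$. Every $\phi\in\bCont$ is a limit of contactomorphisms, so it lies in $O(N)$ for tubes $N$ of arbitrarily small radius. For the same reason, if $\phi\in O(N)\cap O(N')$, there is a tube $N''\subset N\cap N'$ with $\phi\in O(N'')$. Define
\[ \cS(\phi)=\varprojlim_{N:\ \phi\in O(N)}\cS(N),\qquad\mathcal E=\coprod_{\phi\in\bCont}\cS(\phi). \]
By Lemma~\ref{lem:tubes}, every projection $\cS(\phi)\to\cS(N)$ is bijective. This identifies the part of $\mathcal E$ over $O(N)$ with $O(N)\times\cS(N)$. Over $O(N'')$, the transition between the identifications for $N$ and $N'$ is the constant bijection $\cS(N)\leftarrow\cS(N'')\to\cS(N')$. Hence $\mathcal E\to\bCont$ is a covering space.

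If $\phi_t$ and $\Phi_t$ are flows as in Section~\ref{sec:graphs}, then $t\mapsto[\Gamma(\Phi_t)]\in\cS(\phi_t)$ is the continuous lift of $\phi_t$ that starts at $[\Delta]$.

\medskip
\noindent\textbf{Step 2} (Floer homology on the covering). The set $\bCont_\ep$ grows as $\ep$ decreases, so we may assume $\ep\leq\delta_0/2$. Let $e\in\cS(\phi)$ with $\phi\in\bCont_\ep$. Choose a tube $N$ of radius at most $\ep/2$ with $\phi\in O(N)$.

The set $O(N)$ contains a contactomorphism $\chi$ with gap $\ep$, and $U_\eta(\chi)\subset N$ for small $\eta$. By Lemma~\ref{lem:tubes}, the image of $e$ in $\cS(N)$ has a representative $L$ with boundary so close to $\Lambda_\chi$ that $L$ is $\ep$-free. Put
\[ \HF(e)=\HF(L,\Delta). \]
By Lemma~\ref{lem:sandwich}, the isomorphism class of this group depends only on the image of $e$ in $\cS(N)$. Any two choices of $N$ contain a common third one, so the class does not depend on $N$. It does not depend on $\ep$ either, because an $\ep$-free Lagrangian is $\ep'$-free for $\ep'<\ep$. We have defined a locally constant function on the part of $\mathcal E$ over $\bCont_\ep$.

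\medskip
\noindent\textbf{Step 3} (Lifting paths). Given a continuous path in $\bCont$ from $\id$ to a point of $\bCont_\ep$, lift it to $\mathcal E$ starting at $[\Delta]$. Assign to the path the group $\HF(e)$, where $e$ is the endpoint of the lift. This endpoint depends continuously on the path, so the assignment is locally constant by Step~2.

For the flow of an admissible $h$, we have $e=[\Gamma(\Phi_1)]$, and $\Gamma(\Phi_1)$ is $\ep$-free for small $\ep$. By \eqref{eq:folding}, the assigned group is $\HF_*(h)$. This proves the last part of the theorem. The first part follows by applying it to the connected family of paths $t\mapsto\phi^s_t$. \qed

\subsection{Proof of Theorem \ref{thm:nopath}}

Compose all the maps with one compactly supported Hamiltonian diffeomorphism, and then perturb each $\Phi_k$ slightly in a fixed compact set. This preserves the hypotheses and the slopes, and allows us to assume that all fixed points are non-degenerate. Put
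\[ K=\Gamma(\Phi),\qquad\Theta_k=\id\times(\Phi\circ\Phi_k^{-1}),\qquad L_k=\Theta_k(\Delta). \]
The maps $\Theta_k$ are exact symplectomorphisms of $Y$. They and their inverses converge to the identity uniformly on compact sets.

The pair $(K,L_k)$ is the image of $(\Gamma(\Phi_k),\Delta)$ under $\Theta_k$. The Hamiltonian isotopy from $\id$ to $\Phi\circ\Phi_k^{-1}$ joins these two pairs through pairs with disjoint boundaries. By (F1) and \eqref{eq:folding}, it suffices to prove that
\begin{equation}\label{eq:goal}
\dim\HF(K,L_k)=\dim\HF(K,\Delta)\quad\text{for large }k.
\end{equation}
We filter Floer complexes by action, so that the differential lowers the action by the area of the strip.

\medskip
\noindent\textbf{Step 1} (Closing up). Choose a radial coordinate $\varrho$ on the end of $Y$ such that $K$ and $\Delta$ are conical and disjoint on $\{\varrho\geq1\}$. Write $Y_T$ for the Liouville domain $\{\varrho\leq T\}$. Let $D$ be the diameter of the set of actions of $K\cap\Delta$, and let $\hbar$ be the constant from Lemma~\ref{lem:barrier} for the pair $(K,\Delta)$. Fix $T>1$ such that
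\[ E:=\hbar T>D+1 \]
and such that all the sets $K\cap L_k$ lie in the interior of $Y_T$. The hypothesis on fixed points makes this possible.

Lemma~\ref{lem:closing} gives a Liouville manifold $Y^+\supset Y_{5T}$, with a conical Lagrangian $K^+$ and a closed exact Lagrangian $P$. They agree with $K$ and $\Delta$ in $Y_{5T}$, and $K^+\cap P=K\cap\Delta$. The lemma also gives exact symplectic embeddings $\theta_k$ of a Weinstein neighborhood of $P$. These converge uniformly to the inclusion and equal $\Theta_k$ on $\Delta\cap Y_{4T}$.

Put $P_k=\theta_k(P)$. For large $k$ we have
\[ P_k\cap Y_{3T}=L_k\cap Y_{3T}\quad\text{and}\quad K^+\cap P_k=K\cap L_k. \]
Choose the primitives on $L_k$ and $P_k$ to agree on the connected set $\Theta_k(\Delta\cap Y_{4T})$. Then $\CF(K,L_k)$ and $\CF(K^+,P_k)$ are the same filtered vector space.

Use almost complex structures on $Y$ and $Y^+$ that agree on $Y_{5T}$, are as in Lemma~\ref{lem:barrier} for $\Theta=\Theta_k$, and are generic in $Y_T$. By that lemma, the strips of area less than $E$ are the same in both manifolds. Thus the two differentials $\partial_k$ and $\partial_k^+$ satisfy the following:
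\begin{equation}\label{eq:agree}
\partial_k-\partial_k^+\ \text{lowers the action by at least }E.
\end{equation}
Since $D<E$, the same argument with $\Theta=\id$ gives $\CF(K,\Delta)=\CF(K^+,P)$ as filtered complexes.

\medskip
\noindent\textbf{Step 2} (Barcodes). By Abouzaid \cite{A} and Kragh \cite{Kr}, a closed connected exact Lagrangian in $T^*P$ is isomorphic to the zero section in the Fukaya category over $\Z/2$. So there are classes in $\HF(P,P_k)$ and $\HF(P_k,P)$ whose two products are the units. By the no-escape lemma \cite[Lemma 7.2]{AS}, it makes no difference whether these groups and products are computed in $T^*P$ or in $Y^+$.

Let $\gamma_k$ be the diameter of the set of endpoints of the infinite bars of $\CF(P,P_k)$. By Lemma~\ref{lem:gamma}, $\gamma_k\to0$. We now apply the argument of \cite{KS}, in the form used in \cite{J}. Shift the primitive on $P_k$ so that these endpoints lie in $[-\gamma_k/2,\gamma_k/2]$. By duality, the same then holds for $\CF(P_k,P)$. Hence both classes are represented at action at most $\gamma_k/2$.

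All generators of $\CF(P,P)$ and $\CF(P_k,P_k)$ can be taken to have action arbitrarily close to zero. So the products of the two classes equal the units at every level above $\gamma_k$. Multiplication by the two classes therefore interleaves the filtered homologies of $(K^+,P)$ and $(K^+,P_k)$. Up to a shift, their barcodes are at bottleneck distance at most $\gamma_k$.

All finite endpoints in the barcode of $(K^+,P)$ lie in an interval of length $D$. For large $k$, the barcode of $\partial_k^+$ thus has the following properties:
\begin{enumerate}
\item it has exactly $\dim\HF(K,\Delta)$ infinite bars;
\item their endpoints lie in an interval of length less than $E$;
\item its finite bars have length less than $E$.
\end{enumerate}

\medskip
\noindent\textbf{Step 3} (Removing the strips of large area). Put $\partial_k^+$ in its filtered normal form. This splits the complex as $F\oplus F'$, compatibly with the filtration. The differential vanishes on $F$, and the actions in $F$ are the endpoints of the infinite bars. The summand $F'$ has a contracting homotopy $q$, which by (3) raises the action by less than $E$. Extend $q$ by zero on $F$.

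Let $b=\partial_k-\partial_k^+$. By \eqref{eq:agree}, the operator $bq$ strictly lowers the action, so it is nilpotent. The homological perturbation lemma shows that $\HF(K,L_k)$ is the homology of $F$ with the differential
\[ {\rm pr}_F\circ\sum_{j\geq0}(bq)^j\,b\,\Big|_F. \]
This differential lowers the action by at least $E$, so it vanishes by (2). Now (1) gives \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm-placeholder}\ref{thm:translated} and examples}\label{sec:examples}

\subsection{Proof of Theorem \ref{thm:translated}}

The manifold $\Pi$ and Lemma~\ref{lem:contraction} do not involve a filling. Put $\delta_*=\delta_0/3$ and $\ep=2\delta_*$, and let $d(\psi,\id)<\delta_*$. Then
\[ \Lambda_\id\subset U_{\delta_*}(\psi)\subset U_\ep(\id). \]
The contracting flow of $\psi$ gives a Legendrian isotopy $\Lambda^u$, $u\geq0$, in $U_\ep(\id)$. It starts at $\Lambda_\id$ and accumulates only on $\Lambda_\psi$. By \eqref{eq:reeb}, it avoids $\Lambda_{R_{\pm\ep}}$.

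We claim that each $\Lambda^{u_0}$ meets the compact set $\Sigma=\bigcup_{|a|\leq\ep}\Lambda_{R_a}$. By the strict Legendrian neighborhood theorem, a neighborhood of $\Lambda_\id$ is identified with a neighborhood of the zero section in $J^1M$. In this chart $\Lambda_{R_a}=\{p=0,\ z=a\}$ for small $a$.

Apply the contracting flow of $\id$ for a time $\sigma$ so large that it moves $\Sigma$ and all $\Lambda^u$, $u\leq u_0$, into the chart. It takes $\Lambda_{R_a}$ to $\{p=0,\ z=e^{-2\sigma}a\}$. We obtain a Legendrian isotopy of the zero section that avoids $\{p=0,\ z=\pm e^{-2\sigma}\ep\}$.

By Chekanov's theorem \cite{Ch}, this isotopy has a continuous family of generating functions quadratic at infinity. Their min-max value $c(u)$ \cite{V} is continuous, satisfies $c(0)=0$, and has the property that the $u$-th Legendrian meets $\{p=0,\ z=c(u)\}$. So $c(u)$ never equals $\pm e^{-2\sigma}\ep$, and hence $|c(u_0)|<e^{-2\sigma}\ep$. This proves the claim.

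Letting $u_0\to\infty$, we find that $\Lambda_\psi$ meets $\Lambda_{R_a}$ for some $|a|\leq\ep$. This intersection is a translated point $x$, and $|a|=d(x,\psi(x))$ by \eqref{eq:reeb}. \qed

\subsection{Examples}

The following examples show that the hypotheses of Theorems~\ref{thm:main} and \ref{thm:nopath} are needed.

\begin{Ex}\label{ex:gap}
Let $W$ be the disc, and let $h:S^1\to\R$ have $2k>0$ zeros, all simple. For $t>0$, the fixed points of its time-$t$ map are these zeros, and they are hyperbolic. So $h$ is admissible. Up to sign, the Euler characteristic of $\HF_*(h)$ is the index at infinity of the Hamiltonian vector field of $rh$, which is $1-k$.

Take $h^0$ with two zeros and with $h^0(\theta)=\theta$ for $|\theta|\leq1$. Let $f:\R\to\R$ have three zeros, all simple, and satisfy $f(\theta)=\theta$ for $|\theta|\geq1$. For $0<s\leq1$, define $h^s(\theta)=sf(\theta/s)$ on $|\theta|\leq1$, and $h^s=h^0$ elsewhere. These functions are uniformly Lipschitz and converge uniformly to $h^0$ as $s\to0$. So their flows form a continuous family. Every $h^s$ is smooth and admissible, but $\HF_*(h^0)\not\cong\HF_*(h^1)$. Thus the gap in Theorem~\ref{thm:main}(b) must be uniform.
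\end{Ex}

\begin{Ex}\label{ex:loop}
Let $W$ be the unit codisc bundle of the round sphere $S^n$, $n\geq2$, and let $\ep>0$ be small. The constants $\ep+2\pi m$, $m\geq0$, all have the same time-one map on $M$, and it has no fixed points. The direct limit of their Floer homologies is the homology of the free loop space of $S^n$ \cite{AbS}, which is infinite-dimensional. So $\dim\HF_*(\ep+2\pi m)\neq\dim\HF_*(\ep)$ for some $m$. The homotopy in Theorem~\ref{thm:main} therefore cannot be omitted.

Fix this $m$ and a Hamiltonian $H$ of slope $\ep$. Let $H_k$ have slope $\ep+2\pi m$ and equal $H$ on $\{r\leq k\}$. Then $\Phi_k\to\Phi$ uniformly on compact sets. So the condition on fixed points in Theorem~\ref{thm:nopath} cannot be omitted.
\end{Ex}

\begin{Ex}\label{ex:grading}
On $\mathbb C^n$, the Hamiltonians $(\ep+2\pi m)|z|^2/2$, $m\in\Z$, have the same time-one map. Their Floer homologies are one-dimensional and lie in different degrees. So the isomorphism in Theorem~\ref{thm:nopath} cannot preserve the $\Z$-grading in general.
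\end{Ex}

\section{Technical lemmas}\label{sec:lemmas}

The first lemma is the geometric input for Theorems~\ref{thm:main} and \ref{thm:translated}. What matters is that its domain contains all values of $\tau$, so that conformal factors play no role.

\begin{Lemma}\label{lem:contraction}
Let $M$ be a closed manifold with a contact form. There is $\delta_0>0$ such that \eqref{eq:reeb} holds and such that, for every contactomorphism $\chi$, the set $U_{\delta_0}(\chi)$ carries a contact vector field with the following properties.
\begin{enumerate}
\item Its flow exists for all times $\sigma\geq0$ and preserves $U_\delta(\chi)$ for every $\delta\leq\delta_0$.
\item The flow converges uniformly to $\Lambda_\chi$ as $\sigma\to\infty$.
\item For $\chi=\id$ and $|a|<\delta_0$, the time-$\sigma$ map takes $\Lambda_{R_a}$ onto $\Lambda_{R_{a'}}$, where $a'=e^{-2\sigma}a$.
\end{enumerate}
\end{Lemma}

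\begin{proof}
The map $S\chi^{-1}\times\id$ induces a contactomorphism of $\Pi$. It takes $\Lambda_\id$ to $\Lambda_\chi$ and $U_\delta(\id)$ onto $U_\delta(\chi)$. So it is enough to treat $\chi=\id$.

Since $R$ is a unit vector field dual to $\alpha$, and $\mathcal L_R\alpha=0$, the Reeb orbits are geodesics. Taking $\delta_0$ below the injectivity radius gives \eqref{eq:reeb}.

\medskip
\noindent\textbf{Step 1} (The vector field). For $\ell:=d(x,y)<\delta_0$, let $c:[0,1]\to M$ be the shortest geodesic from $x$ to $y$, and put
\[ w(x,y)=\int_c\alpha. \]
Define $V$ on the corresponding part of $SM\times SM$ by
\[ \iota_V\,d(r_2\alpha_y-r_1\alpha_x)=d\big((r_1+r_2)\,w\big). \]
The Hamiltonian is homogeneous of degree one, so $V$ descends to a contact vector field on $U_{\delta_0}(\id)$. Define $\zeta_1\in\xi_x$ and $\zeta_2\in\xi_y$ by
\[ d\alpha(\zeta_1,\cdot)=-d_xw\ \text{ on }\xi_x,\qquad d\alpha(\zeta_2,\cdot)=d_yw\ \text{ on }\xi_y. \]
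Comparing coefficients gives
\[ \dot r_1=-(r_1+r_2)R_xw,\qquad\dot r_2=(r_1+r_2)R_yw, \]
where $R_xw$ and $R_yw$ are the Reeb derivatives in the two variables. The equations of $V$ on $\Pi$ are
\begin{equation}\label{eq:ode}
\begin{gathered}
\dot x=wR+\frac{2}{1-\tau}\,\zeta_1,\qquad\dot y=-wR+\frac{2}{1+\tau}\,\zeta_2,\\
\dot\tau=(R_yw+R_xw)-\tau\,(R_yw-R_xw).
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 2} (Estimates). Write $c'(0)=aR+v$ with $v\in\xi_x$, so that $\ell^2=a^2+|v|^2$. Identify the tangent spaces along $c$ by parallel transport. All error terms below are independent of $\tau$.

The difference $R_{c(u)}-R_x$ depends smoothly on $(x,a,v,u)$. It vanishes for $v=0$, because $c$ is then a Reeb segment. So it is $O(|v|)$, and
\begin{equation}\label{eq:velocity}
c'(u)=aR_{c(u)}+v+O(\ell|v|).
\end{equation}
Let $J$ be the Jacobi field along $c$ with end values $X_1$ and $X_2$. Then
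\[ dw(X_1,X_2)=\alpha(X_2)-\alpha(X_1)+\int_0^1d\alpha(J,c')\,du, \]
and $J(u)=(1-u)X_1+uX_2+O(\ell)(|X_1|+|X_2|)$. Since $\iota_Rd\alpha=0$, \eqref{eq:velocity} shows that the integral equals
\[ \tfrac12\,d\alpha_x(X_1+X_2,v)+O(\ell|v|)(|X_1|+|X_2|). \]
Consequently,
\begin{gather*}
\zeta_1=\tfrac12v+O(\ell|v|),\qquad\zeta_2=-\tfrac12v+O(\ell|v|),\\
R_xw=-1+O(|v|),\qquad R_yw=1+O(|v|),\qquad w=a+O(\ell|v|).
\end{gather*}

\medskip
\noindent\textbf{Step 3} (Convergence). By the first variation formula, the derivative of $\ell^2/2$ along $V$ is $\langle c'(1),\dot y\rangle-\langle c'(0),\dot x\rangle$. The Reeb terms in \eqref{eq:ode} contribute $-2a^2+O(\ell^3)$. Because $\xi\perp R$, Step~2 gives
\[ \langle c'(0),\zeta_1\rangle=\tfrac12|v|^2(1+O(\ell)),\qquad\langle c'(1),\zeta_2\rangle=-\tfrac12|v|^2(1+O(\ell)). \]
For small $\delta_0$, the two terms with unbounded coefficients thus both have the favorable sign. These coefficients satisfy $\frac2{1-\tau}+\frac2{1+\tau}\geq4$. After decreasing $\delta_0$, we obtain
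\[ \frac{d}{d\sigma}\frac{\ell^2}{2}\leq-2a^2-2|v|^2+O(\ell^3)\leq-\ell^2. \]
Hence $\ell(\sigma)\leq e^{-\sigma}\ell(0)$.

Also $|\dot\tau+2\tau|\leq A\ell$ for a constant $A$, and we may assume $A\delta_0<1$. Then $|\tau|$ decreases whenever $|\tau|\geq1/2$. So each forward trajectory stays in a compact subset of $U_{\delta_0}(\id)$ and exists for all time. Moreover, $|\tau(\sigma)|\leq e^{-2\sigma}+e^{-\sigma}$. Since $\Lambda_\id=\{\ell=0,\ \tau=0\}$, this proves (1) and (2).

Finally, $\Lambda_{R_a}$ is given by $y=R_a(x)$ and $\tau=0$. There $v=0$, and \eqref{eq:ode} becomes $\dot x=aR$, $\dot y=-aR$, $\dot\tau=0$. This proves (3).
\end{proof}

The next lemma confines holomorphic strips, even when one of the Lagrangians is moved by a map whose derivatives are not controlled. Let $K,L\subset Y$ be Lagrangians that are conical and disjoint on $\{\varrho\geq1\}$.

\begin{Lemma}\label{lem:barrier}
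There is $\hbar>0$ with the following property. Let $T\geq1$, and let $\Theta:Y_{4T}\to Y_{5T}$ be a symplectic embedding that is sufficiently $C^0$-close to the inclusion, in terms of $T$. Then there are a compact set $B\subset Y_{5T}\setminus Y_T$ and a compatible almost complex structure $J_B$ near $B$ for which the following holds.

Let $Y'$ be a Liouville manifold that contains $Y_{5T}$ as a Liouville subdomain. Let $K',L'\subset Y'$ be Lagrangians that agree in $Y_{3T}$ with $K$ and $\Theta(L\cap Y_{4T})$, respectively. Let $J_t$ be compatible almost complex structures equal to $J_B$ on $B$. Then every $J_t$-holomorphic strip with boundary on $K'$ and $L'$, with both ends in $Y_T$, and of area less than $\hbar T$, lies in $Y_{4T}$ and has its boundary in $Y_{3T}$.
\end{Lemma}

\begin{proof}
Fix a Liouville-invariant almost complex structure $J_0$ of contact type on $\{\varrho\geq1\}$. Choose disjoint compact neighborhoods $N_K,N_L\subset\{1<\varrho<3\}$ of $K\cap\{\varrho=2\}$ and $L\cap\{\varrho=2\}$, with $N_K\cap L=N_L\cap K=\varnothing$.

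By monotonicity \cite[Section 4.7]{Si}, there is $\hbar>0$ with the following property. A non-constant $J_0$-holomorphic curve, mapped properly to the interior of $N_L$, with boundary on $L$, and with a boundary point on $\{\varrho=2\}$, has area at least $\hbar$. We choose $\hbar$ so that the same holds for $K$. Rescale $N_K$ and $N_L$ by the factor $T$, using the Liouville flow. The bound becomes $\hbar T$.

If $\Theta$ is close to the inclusion, then $N_K$ and $\Theta(N_L)$ are disjoint subsets of $\{T<\varrho<3T\}$. The first misses $L'$ and the second misses $K'$. Let $B$ be their union together with a thin collar of $\{\varrho=4T\}$. Put $J_B=\Theta_*J_0$ on $\Theta(N_L)$, and $J_B=J_0$ on the rest of $B$.

Suppose that the boundary arc of a strip on $L'$ leaves $Y_{3T}$. Then it passes through $\Theta(L\cap\{\varrho=2T\})$. Applying $\Theta^{-1}$ to the part of the strip in $\Theta(N_L)$, we see that the area is at least $\hbar T$. The arc on $K'$ is treated in the same way. So a strip of smaller area has its boundary in $Y_{3T}$. The no-escape lemma \cite[Lemma 7.2]{AS} along $\{\varrho=4T\}$ then keeps the whole strip in $Y_{4T}$.
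\end{proof}

The identification \eqref{eq:folding} is the usual one. We include a proof because the two theories use different almost complex structures at infinity.

\begin{Lemma}\label{lem:folding}
If $H$ has admissible slope $h$ and time-one map $\Phi$, then $\HF_*(h)$ is identified with $\HF(\Gamma(\Phi),\Delta)$, in the sense of \eqref{eq:folding}.
\end{Lemma}

\begin{proof}
We may assume that $H$ is non-degenerate. For a Floer cylinder $u$, put $v(s,t)=\Phi_t^{-1}(u(s,t))$. Then
\[ (s,t)\mapsto\Big(v\big(\tfrac s2,\tfrac{1+t}2\big),\ v\big(\tfrac s2,\tfrac{1-t}2\big)\Big) \]
is a holomorphic strip in $Y$ with boundary on $\Delta$ and $\Gamma(\Phi)$. This identifies the two complexes for a family $J_t$ of product almost complex structures, each factor of which is Liouville-invariant at infinity.

The associated metrics are uniformly equivalent to a fixed product of conical metrics. For that metric, $Y$ and both Lagrangians are geometrically bounded. By admissibility, the Lagrangians are at positive distance from each other outside a compact set. Therefore the area of a strip bounds the length of any interval of $s$ during which its boundary on $\Delta$ is outside that set. Monotonicity \cite{Si}, applied to the graph of the strip, bounds the diameter of the image of each unit square. So strips of bounded area stay in a compact set.

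The same argument applies to continuation strips for a compactly supported change of $J_t$. Hence such a change does not affect the homology. Choose $T$ so that $\hbar T$ exceeds all action differences, and change $J_t$ in $Y_{5T}$ as in Lemma~\ref{lem:barrier}, with $\Theta=\id$. All strips now lie in $Y_{4T}$, however $J_t$ is extended outside $Y_{5T}$. A cylindrical extension gives the complex of \cite{GPS}.
\end{proof}

The last two lemmas were used in the proof of Theorem~\ref{thm:nopath}, and we keep its notation. The first one constructs closed Lagrangians. It rests on the observation that a $C^0$-small map can be lifted through an immersion.

\begin{Lemma}\label{lem:closing}
There are a Liouville manifold $Y^+$ that contains $Y_{5T}$ as a Liouville subdomain, a conical Lagrangian $K^+$, and a closed connected exact Lagrangian $P$, such that
\[ K^+\cap Y_{5T}=K\cap Y_{5T},\qquad P\cap Y_{5T}=\Delta\cap Y_{5T},\qquad K^+\cap P=K\cap\Delta. \]
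Moreover, there is a Weinstein neighborhood $D^*_{2\eta}P\subset Y^+$ and, for large $k$, there are exact symplectic embeddings $\theta_k:D^*_\eta P\to D^*_{2\eta}P$. They converge uniformly to the inclusion and equal $\Theta_k$ on $\Delta\cap Y_{4T}$.
\end{Lemma}

\begin{proof}
Put $Q=\Delta\cap Y_{5T}$, and let $\Lambda$ be its Legendrian boundary. Join two copies of $Y_{5T}$ by a Weinstein $1$-handle with fibre $D^*\Lambda$, attached near the two copies of $\Lambda$. This is the Liouville connect sum \cite{Av}. Let $Y^+$ be the completion of the result, and identify $Y_{5T}$ with the first copy.

The handle contains a Lagrangian cylinder $\Lambda\times[-1,1]$ on which the Liouville form vanishes. It joins the two copies of $Q$ into a closed Lagrangian $P$. Using the same primitive on both copies shows that $P$ is exact. Take the handle so thin that it avoids $K$. Then $K\cap Y_{5T}$ extends conically to $K^+$, with no new intersections with $P$.

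Next we define a Lagrangian immersion $j:P\to Y$. On each copy of $Q$, it is the inclusion. Near $\Delta\cap\{4T<\varrho<7T\}$, use a Weinstein chart in $T^*\Lambda\times T^*(4T,7T)$. In the second factor, take a small immersed arc that starts along the zero section at $5T$, turns around, and returns along the zero section. Map the cylinder to the product of $\Lambda$ with this arc.

By the relative Weinstein neighborhood theorem, the inclusion $P\subset Y^+$ and the immersion $j$ extend to a symplectic embedding and a symplectic immersion $\hat\jmath$ of $D^*_{2\eta}P$. The two extensions can be chosen to agree over a neighborhood of $\Delta\cap Y_{4T}$ in the first copy of $Q$.

Since $\hat\jmath$ is a local diffeomorphism, for large $k$ there is a unique map $\theta_k$ close to the inclusion such that
\[ \hat\jmath\circ\theta_k=\Theta_k\circ\hat\jmath\quad\text{on }D^*_\eta P. \]
These maps are symplectic, converge to the inclusion, and equal $\Theta_k$ on $\Delta\cap Y_{4T}$. If $\theta_k(p)=\theta_k(p')$, then $p$ and $p'$ are close to each other and $\hat\jmath(p)=\hat\jmath(p')$, so $p=p'$. Thus $\theta_k$ is an embedding.

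Finally, $\theta_k$ preserves $\hat\jmath^*\lambda_Y$ up to an exact form, because $\Theta_k$ is exact. It also preserves every closed form up to an exact one, because it is homotopic to the inclusion. So it is exact with respect to any primitive of the symplectic form.
\end{proof}

For closed connected exact Lagrangians $A,A'$ in a cotangent bundle, let $\gamma(A,A')$ be the diameter of the set of endpoints of the infinite bars of $\CF(A,A')$. We use three standard properties:
\begin{itemize}
\item $\gamma$ is at most the diameter of the action spectrum;
\item $\gamma$ is additive under products, by the K\"unneth formula;
\item moving one Lagrangian by a Hamiltonian $G$ changes $\gamma$ by at most $2\max|G|$.
\end{itemize}
The proof below is the argument of Buhovsky, Humili\`ere and Seyfaddini \cite{BHS}, as adapted to Lagrangians in \cite{J}. We check that it works for maps defined only near the zero section.

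\begin{Lemma}\label{lem:gamma}
Let $P$ be closed and connected. If exact symplectic embeddings $\theta_k:D^*_\eta P\to T^*P$ converge uniformly to the inclusion, then $\gamma(P,\theta_k(P))\to0$.
\end{Lemma}

\begin{proof}
For large $k$, the inverse $\theta_k^{-1}$ is defined on $D^*_{\eta/2}P$ and converges to the inclusion. Fix $p\in P$. In a product Darboux chart at $(p,p)$, the swap $(x,y)\mapsto(y,x)$ is a unitary map. Hence there is a Hamiltonian $G_t$, compactly supported in this chart, whose flow $\mu_t$ has $\mu_1$ equal to the swap near $(p,p)$. Put $a_k=\theta_k\times\id$ and
\[ g_k=\mu_1^{-1}\circ(a_k\,\mu_1\,a_k^{-1}), \]
where the conjugate is extended by the identity. Then $g_k\to\id$ uniformly. Also, $g_k$ is generated by $(G_t\circ a_k^{-1}-G_t)\circ\mu_t$, which tends to zero uniformly. On a fixed neighborhood of $(p,p)$, we have $g_k=\theta_k^{-1}\times\theta_k$.

It follows that $g_k\circ(\theta_k\times\theta_k^{-1})$ converges to the inclusion and equals the identity on a fixed neighborhood of $(p,p)$. So the Lagrangians
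\[ A_k=g_k\big(\theta_k(P)\times\theta_k^{-1}(P)\big)\subset T^*(P\times P) \]
converge to the zero section. For large $k$, they coincide with it over a fixed ball in $P\times P$.

Choose a Morse function $f$ on $P\times P$ with all its critical points in this ball, and fix $\ep>0$. For large $k$, the Lagrangian $A_k$ meets the graph of $\ep\,df$ only at these critical points. Up to sign and a common constant, their actions are the critical values of $\ep f$. Hence $\gamma(P\times P,A_k)\leq4\ep\max|f|$. By additivity,
\[ \gamma(P,\theta_k(P))\leq\gamma\big(P\times P,\ \theta_k(P)\times\theta_k^{-1}(P)\big)\leq4\ep\max|f|+o(1). \]
Since $\ep$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
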